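\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\cS{\mathcal S}\def\cL{\mathcal L}\def\cA{\mathcal A}\def\cG{\mathcal G}
\def\ep{\varepsilon}\def\ol{\overline}\def\pl{\partial}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Averaging with many degrees of freedom]{Averaging of nonconvex Hamilton-Jacobi equations over integrable Hamiltonian flows with many degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit of the solutions of the Dirichlet problem for a Hamilton-Jacobi equation whose large drift is an integrable Hamiltonian vector field, given in action-angle variables, with any number of degrees of freedom. The nonlinearity is coercive, and no convexity is assumed. The resonant tori are in general dense, and they affect the limit. Under a transversality condition on the resonances, we prove that the solutions converge. The limit is the unique solution of an effective problem whose Hamiltonian acts on the blow-ups of the unknown rather than on its gradient. Without transversality, convergence can fail. For degenerate elliptic Isaacs equations, we show that a single noise crossing the resonances restores the classical averaging principle.
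\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the limit, as $\ep\to0+$, of the solutions of
\begin{align}
\lambda u^\ep-\frac1\ep\,\omega(x)\cdot D_\theta u^\ep+G(x,\theta,D_xu^\ep,D_\theta u^\ep)&=0 &&\text{in }\Omega\times\T^d, \tag{HJ$^\ep$}\label{HJe}\\
u^\ep&=g &&\text{on }\pl\Omega\times\T^d. \tag{BC$^\ep$}\label{BCe}
\end{align}
Here $\lambda>0$, the set $\Omega\subset\R^n$ is open and bounded, $\T^d=\R^d/\Z^d$, and $n,d\ge1$ are arbitrary. When $n=d$ and $\omega=DH$, the drift $(0,\omega(x))$ is the vector field of an integrable Hamiltonian $H(x)$ in action-angle variables. The Isaacs equation of a game in which two players perturb this flow by forces of relative size $\ep$ has the form \eqref{HJe}.

Set
\[
\Lambda(x)=\{k\in\Z^d\mid k\cdot\omega(x)=0\}.
\]
Let $r(x)$ be the rank of this lattice, let $K_x$ be an $r(x)\times d$ matrix whose rows form a basis of it, and put $A_x=K_xD\omega(x)$. The point $x$ is called \emph{resonant} if $r(x)\ge1$. Our hypotheses on the flow and the domain are the following.
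\begin{itemize}
\item[(H1)] $\omega\in C^1(\R^n,\R^d)$ and $\Omega$ is of class $C^1$.
\item[(H2)] For every $x\in\ol\Omega$, the map $A_x:\R^n\to\R^{r(x)}$ is onto.
\item[(H3)] For every $x\in\pl\Omega$, the kernel of $A_x$ is not contained in the tangent space of $\pl\Omega$ at $x$.
\end{itemize}
Thus the surfaces $\{k\cdot\omega=0\}$ are transversal to one another and to $\pl\Omega$. For $\omega=DH$, Kolmogorov's condition $\det D^2H\ne0$ implies (H2). If $\Omega$ is bounded by level sets of $H$, the isoenergetic nondegeneracy condition
\[
\det\begin{pmatrix}D^2H&DH\\ DH^T&0\end{pmatrix}\ne0
\]
implies both (H2) and (H3). Indeed, if $k$ is in the real span of $\Lambda(x)$ and $D^2H\,k+tDH=0$, then $(k,t)$ is in the kernel of this matrix. For arbitrary smooth $\omega$ and $\Omega$, Sard's theorem shows that $\omega+a$ satisfies (H2) and (H3) for almost every $a\in\R^d$.

Freidlin and Wentzell \cite{FW94} established averaging for random perturbations of planar Hamiltonian flows, and Ishii and Souganidis \cite{IS} gave a PDE approach. Ishii and Kumagai \cite{IK} proposed to extend this theory to controlled processes and games, that is, to fully nonlinear degenerate elliptic equations. After the work of Kumagai \cite{K} on convex $G$, they treated first-order equations with one degree of freedom, assuming convexity only in one direction near the separatrix. In that setting the flow on each regular level curve is periodic, and the effective Hamiltonian is the mean of $G$ over the period.

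With several frequencies, the corresponding candidate is the \emph{classical averaged equation}
\begin{equation}\label{classical}
\lambda u+G_0(x,Du)=0,\qquad G_0(x,p):=\int_{\T^d}G(x,\theta,p,0)\,d\theta.
\end{equation}
The flow is not ergodic on the resonant tori, which form a null set that is in general dense. For ordinary differential equations, the theorems of Anosov, Kasuga and Neishtadt circumvent this by discarding a small set of initial data; see \cite[Chapter 6]{AKN}. Nondegenerate diffusions do not see the resonances \cite{FW03}. A player, however, can steer the state to a resonance on purpose. For control systems, averaging is understood with one fast angle \cite{BP}, while the study \cite{DCP} of two angles relies on numerical experiments. The general results on singular perturbations of games \cite{AB,G} require ergodicity of the fast dynamics, which fails here. We know of no earlier convergence theorem for games across such resonances.

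Our main result, Theorem \ref{T:main}, states that $u^\ep$ converges and identifies the limit. It covers resonances of all orders and multiplicities, and it needs no convexity of $G$. The limit need not solve \eqref{classical}. In Example \ref{E:corner} it is not even a subsolution of \eqref{classical}, which cannot happen for convex $G$. Example \ref{E:flat} shows that (H2) cannot be dropped. Theorem \ref{T:noise} is a simpler complement for second-order equations: a noise of rank one which crosses the resonances makes classical averaging valid again. We do not treat separatrices, so that our results do not contain those of \cite{IK}, nor do we treat noises that the players can switch off.

There are two main difficulties. First, no gradient bound uniform in $\ep$ is available, and freezing the coefficients or averaging over the nonresonant angles produces errors proportional to $|D_xu^\ep|$. We absorb them by multiplying $\ep$ by a factor close to $1$.

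Second, a resonance has an inner structure of width $\sqrt\ep$. Without convexity there is no variational formula to show that its effect is the same along all sequences $\ep\to0$. We compare two sequences directly, by induction on the multiplicity of the resonance. The local models for different values of $\ep$ are dilations of one another. By sliding the dilation parameter, we place every dilate of a blown-up subsolution below every dilate of a blown-up supersolution. An iteration carries this order down to the scale $\sqrt\ep$. After that, two different values of $\ep$ can be matched by a dilation, and the usual comparison argument applies.

A resonance acts much like a defect in homogenization; for defects and stratified problems with convex Hamiltonians, see \cite{AL,BC}. Several ideas are borrowed. The scale $\sqrt\ep$ and partial averaging are classical \cite{AKN}. Perturbed test functions are due to Evans \cite{E}. Blow-up combined with elimination of tangential variables comes from the work on junctions of Lions and Souganidis \cite{LS}; see also \cite{FIM}. The sliding and the iteration are in the spirit of \cite{BN} and \cite{AvL}, respectively. At the boundary we follow \cite{IK} and use the inward shift of Soner \cite{S}.

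Section \ref{S:problem} contains the assumptions on $G$, and Section \ref{S:main} the results. Section \ref{S:cell} collects basic facts on the cell problem. In Section \ref{S:proof} the main theorem is deduced from two statements, which are proved in Sections \ref{S:visc} and \ref{S:conv}. Section \ref{S:noise} treats second-order equations. The two examples are in the appendix.

\medskip
\noindent{\bf Notation:} $B_\rho$ is the open ball of radius $\rho$ about $0$, and $\langle\xi\rangle=\sqrt{1+|\xi|^2}-1$. We write $\Lip(f)$ for the Lipschitz constant of $f$, and $\Lip_0$ for the set of Lipschitz functions on $\R^n$ vanishing at $0$. A \emph{modulus} is a continuous, concave, nondecreasing function $m$ on $[0,\infty)$ with $m(0)=0$. It is subadditive and satisfies $m(at)\le a\,m(t)$ for $a\ge1$. Differential inequalities are meant in the viscosity sense \cite{CIL}.

\section{The problem \eqref{HJe} and \eqref{BCe}}\label{S:problem}

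Write $X=(x,\theta)\in\ol\Omega\times\T^d$ and $P=(p,q)\in\R^n\times\R^d$. We assume that, for a modulus $m$ and constants $\nu,M>0$, the following hold.
\begin{itemize}
\item[(G1)] $G$ and $g$ are continuous.
\item[(G2)] $|G(X,P)-G(X',P)|\le m(|X-X'|(1+|P|))$.
\item[(G3)] $|G(X,P)-G(X,P')|\le m(|P-P'|)$.
\item[(G4)] $G(x,\theta,p,q)\ge\nu|p|-M$.
\end{itemize}
These are the assumptions of \cite{IK}, with convexity omitted and coercivity required only in $p$.

The boundary condition is understood in the viscosity sense. For a subsolution $u$, this means that the upper semicontinuous envelope $u^*$ satisfies the subsolution inequality at all interior points, and also at those boundary points where $u^*>g$. For a supersolution one uses the lower envelope $u_*$ and the boundary points where $u_*<g$. Let $\cS_\ep$ be the set of bounded solutions of \eqref{HJe} and \eqref{BCe}. As in \cite[Proposition 2.1]{IK}, Perron's method and testing with constants show that $\cS_\ep\ne\emptyset$ and that $\bigcup_{\ep>0}\cS_\ep$ is uniformly bounded.

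We shall use the following fact, which is \cite[Proposition A.1]{IK}.

\begin{lem}\label{L:traj}
Let $\mu\ge0$, let $E$ be a Lipschitz vector field, and let $f$ be continuous. Suppose that $w$ is upper semicontinuous and satisfies $\mu w-E\cdot Dw\le f$ in an open set. Then, along every solution of $\dot X=E(X)$ in that set,
\[
w(X(0))\le e^{-\mu t}w(X(t))+\int_0^te^{-\mu s}f(X(s))\,ds\qquad\text{for }t>0.
\]
\end{lem}

Since $n\ne d$ is allowed, our setting includes flows with elliptic critical points, near which action-angle variables do not exist.

\begin{exam}
Consider $d$ oscillators $x=(x_1,\dots,x_d)\in(\R^2)^d$ with Hamiltonian $h(|x_1|^2/2,\dots,|x_d|^2/2)$ and Hamiltonian vector field $b$. Let $Q_\theta$ rotate each $x_i$ clockwise by the angle $2\pi\theta_i$, and let $\Omega\subset\R^{2d}$ be invariant under all $Q_\theta$. If $u$ solves $\lambda u-\ep^{-1}b\cdot Du+G(x,Du)=0$ in $\Omega$, then $(x,\theta)\mapsto u(Q_\theta x)$ solves \eqref{HJe} with $n=2d$, frequencies $Dh/2\pi$, and nonlinearity $G(Q_\theta x,Q_\theta p)$. Conditions (G1)--(G4) are preserved by this lifting.
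\end{exam}

\section{Main results}\label{S:main}

Since $\Z^d/\Lambda(x)$ has no torsion, $K_x$ has an integer right inverse $J$. By the Kronecker-Weyl theorem, uniformly in $\theta$,
\begin{equation}\label{average}
\lim_{T\to\infty}\frac1T\int_0^TG(x,\theta+t\omega(x),p,0)\,dt=F_x(K_x\theta,p).
\end{equation}
Here $F_x(\phi,p)$, for $\phi\in\T^{r(x)}$, is the mean of $G(x,J\phi+\cdot\,,p,0)$ over the kernel of $K_x:\T^d\to\T^{r(x)}$.

\begin{defn}
A \emph{cell} of rank $r\ge0$ is a pair $(A,F)$, where $A:\R^n\to\R^r$ is linear and onto, and $F:\T^r\times\R^n\to\R$ satisfies
\begin{equation}\label{cellF}
\begin{gathered}
|F(\phi,p)-F(\phi',p')|\le C\,m(|\phi-\phi'|(1+|p|))+m(|p-p'|),\\
F(\phi,p)\ge\nu|p|-M,
\end{gathered}
\end{equation}
for some modulus $m$ and some constants $C,\nu,M>0$.
\end{defn}

By (H2), each $(A_x,F_x)$ is a cell, with the same $m,\nu,M$ as $G$. For a cell and $\delta>0$, set
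\[
\cL_\delta w=-\delta^{-2}A\xi\cdot D_\phi w+F(\phi,D_\xi w).
\]
Given a Lipschitz function $f$ on $\R^n$, the \emph{cell problem}
\begin{equation}\label{cell}
w+\cL_\delta w=f(\xi)\qquad\text{in }\R^n\times\T^r
\end{equation}
has a unique continuous solution $w=R_\delta f$ with $w-f$ bounded (Lemma \ref{L:basic}). We call the cell \emph{convergent} if, for every such $f$, the function $R_\delta f$ converges locally uniformly as $\delta\to0+$ to a function $Rf$ of $\xi$ alone. In that case we put
\[
\ol F(U)=-RU(0)\qquad\text{for }U\in\Lip_0.
\]

\begin{thm}\label{T:cell}
Every cell is convergent.
\end{thm}

We may therefore define the \emph{effective Hamiltonian} and the effective boundary data by
\[
\ol G(x,U)=\ol{F_x}(U),\qquad g_0(x)=\min_{\theta\in\T^d}g(x,\theta).
\]
A different choice of $K_x$ amounts to an automorphism of $\T^{r(x)}$ and does not change $\ol G$. If $x$ is not resonant and $U(\xi)=p\cdot\xi$, then $R_\delta U=U-G_0(x,p)$, so that $\ol G(x,U)=G_0(x,p)$.

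The functions $U$ take the place of gradients. For $u:\ol\Omega\to\R$, let $T^+u(x)$ be the set of $U\in\Lip_0$ for which there is a sequence $s_i\to0+$ such that
\[
\frac{u(x+s_i\xi)-u(x)}{s_i}\le U(\xi)+o(1),
\]
uniformly for $\xi$ in bounded sets with $x+s_i\xi\in\ol\Omega$. Put $T^-u(x)=-T^+(-u)(x)$. These sets contain the usual super- and subdifferential, regarded as sets of linear functions. If $u$ is Lipschitz near $x\in\Omega$, the quotients above have locally uniform limit points. We call these the \emph{blow-ups} of $u$ at $x$; they belong to both sets.

\begin{defn}
A function $u\in C(\ol\Omega)$ is a \emph{subsolution of the effective problem} (HJ) if $u\le g_0$ on $\pl\Omega$ and
\[
\lambda u(x)+\ol G(x,U)\le0\qquad\text{for all }x\in\Omega,\ U\in T^+u(x).
\]
A lower semicontinuous function $u:\ol\Omega\to\R$ is a \emph{supersolution} of (HJ) if
\[
\lambda u(x)+\ol G(x,U)\ge0\qquad\text{for all }U\in T^-u(x)
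\]
whenever $x\in\Omega$, or $x\in\pl\Omega$ and $u(x)<g_0(x)$. A \emph{solution} is a function with both properties.
\end{defn}

\begin{thm}\label{T:main}
Assume \emph{(H1)--(H3)} and \emph{(G1)--(G4)}.
\begin{itemize}
\item[(i)] Problem \emph{(HJ)} has exactly one solution $u$, and $u$ is Lipschitz continuous.
\item[(ii)] For every compact set $Q\subset\Omega$,
\[
\lim_{\ep\to0+}\ \sup\{|v(x,\theta)-u(x)|\mid v\in\cS_\ep,\ x\in Q,\ \theta\in\T^d\}=0.
\]
\end{itemize}
\end{thm}

We turn to stochastic games. Let
\[
\cG(X,P,Y)=\inf_\beta\sup_\alpha\big\{-\tr(\sigma_{\alpha\beta}\sigma_{\alpha\beta}^T(X)Y)-b_{\alpha\beta}(X)\cdot P-f_{\alpha\beta}(X)\big\},
\]
where the coefficients are bounded and Lipschitz on $\R^n\times\T^d$, uniformly in $\alpha,\beta$. For $p\in\R^n$ and a symmetric $n\times n$ matrix $Y$, write $\cG_0(x,\theta,p,Y)=\cG((x,\theta),(p,0),Y\oplus0)$.

\begin{thm}\label{T:noise}
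Let $\omega$ be smooth, and suppose that a smooth vector field $e$ on $\R^n$ has the following properties.
\begin{itemize}
\item[(N1)] $|\sigma_{\alpha\beta}(x,\theta)^T(p,0)|\ge|e(x)\cdot p|$ for all $\alpha,\beta,x,\theta,p$.
\item[(N2)] For all $x\in\R^n$ and $k\in\Z^d\setminus\{0\}$, there is $l\ge0$ such that $(e\cdot D)^l(k\cdot\omega)(x)\ne0$.
\end{itemize}
Then the bounded solutions of
\[
\lambda u^\ep-\ep^{-1}\omega(x)\cdot D_\theta u^\ep+\cG(X,Du^\ep,D^2u^\ep)=0\qquad\text{in }\R^n\times\T^d
\]
converge locally uniformly to the unique bounded solution of
\begin{equation}\label{avg2}
\lambda u+\int_{\T^d}\cG_0(x,\theta,Du,D^2u)\,d\theta=0\qquad\text{in }\R^n.
\end{equation}
\end{thm}

For instance, (N2) holds for $\omega(x)=x$ and $e(x)=(1,\cos x_1)$ in $\R^2$.

\section{The cell problem and the effective Hamiltonian}\label{S:cell}

We call a continuous function $w$ on $\R^n\times\T^r$ \emph{$(L,\delta)$-regular} if
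\[
|w(\xi,\phi)-w(\xi',\phi')|\le L(|\xi-\xi'|+\delta)\qquad\text{for all }\xi,\xi',\phi,\phi'.
\]
Suppose that $w_j$ is $(L,\delta_j)$-regular, $\delta_j\to0$, and $w_j(0,0)$ is bounded. By the proof of the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to an $L$-Lipschitz function of $\xi$ alone.

\begin{lem}\label{L:basic}
Let $(A,F)$ be a cell and let $f$ be Lipschitz.
\begin{itemize}
\item[(i)] If $w_1$ is a subsolution and $w_2$ a supersolution of \eqref{cell}, with $w_1-f$ bounded above and $w_2-f$ bounded below, then $w_1\le w_2$.
\item[(ii)] There is a continuous solution $R_\delta f$ of \eqref{cell} such that
\[
|R_\delta f-f|\le C_0:=2+\max|F(\cdot,0)|+m(\Lip(f)).
\]
\item[(iii)] $R_\delta f$ is $(L,\delta)$-regular, with $L$ independent of $\delta$.
\end{itemize}
\end{lem}

\begin{proof}
The drift term vanishes on functions of $\xi$. Hence $w_1-c\langle\xi\rangle-m(c)$ is again a subsolution for $c>0$. This reduces (i) to the standard comparison argument on a compact set, which applies by \eqref{cellF}.

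Choose a smooth $f_1$ with $|f_1-f|\le1$ and $|Df_1|\le\Lip(f)$. Then $f_1\pm(C_0-1)$ are a super- and a subsolution, and Perron's method gives (ii).

For $|a|\le\nu$, the function $w=R_\delta f$ satisfies
\[
-\delta^{-2}A\xi\cdot D_\phi w-a\cdot D_\xi w\le C_0+M.
\]
By Lemma \ref{L:traj}, (iii) follows if we can steer $(\xi,\phi)$ to $(\xi',\phi')$ in time $O(|\xi-\xi'|+\delta)$ by the system $\dot\xi=a$, $\dot\phi=\delta^{-2}A\xi$, with piecewise constant $a\in\ol B_\nu$. Fix $\tau$ such that $\tau^2A(\ol B_\nu)\supset[0,1]^r$. Go straight from $\xi$ to $\xi'$ at speed $\nu$. Then use a velocity $a$ for time $\tau\delta$, and $-a$ for the same time. This loop changes $\phi$ by $2\tau\delta^{-1}A\xi'+\tau^2Aa$, which takes every value in $\T^r$ as $a$ varies.
\end{proof}

\begin{lem}\label{L:mono}
Let $(A,F)$ be a convergent cell, let $U,V\in\Lip_0$, and let $c\ge0$.
\begin{itemize}
\item[(i)] If $U\le V+c|\xi|$, then $\ol F(V)\le\ol F(U)+m(c)$.
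\item[(ii)] If $U(\xi)=p\cdot\xi$, then $\ol F(U)\ge\nu|p|-M$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma \ref{L:basic} (i) with $f=U$ and $w_1=R_\delta U$. For (i), take $w_2=R_\delta V+c\sqrt{|\xi|^2+\eta^2}+m(c)$ and let $\eta\to0$. For (ii), take $w_2=U-\nu|p|+M$.
\end{proof}

In the next two lemmas we fix $x_0\in\ol\Omega$ and write $K,A,F$ for $K_{x_0},A_{x_0},F_{x_0}$.

\begin{lem}\label{L:local}
\emph{(i)} There is a $C^1$ diffeomorphism $\Theta$, defined near $x_0$, such that $\Theta(x_0)=0$, $D\Theta(x_0)=I$, and $K\omega=A\Theta$.

\emph{(ii)} For every $\eta>0$ there are $\chi\in C^1(\T^d\times\R^n)$ and $C>0$ such that
\[
|\chi|+|D_\theta\chi|\le C(1+|p|),\qquad|D_p\chi|\le C,
\]
and, for all $x$ in a neighborhood of $x_0$ in $\ol\Omega$ and all $\theta,p$,
\begin{equation}\label{chi}
|-\omega(x)\cdot D_\theta\chi(\theta,p)+G(x,\theta,p,0)-F(K\theta,p)|\le\eta(1+|p|).
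\end{equation}
\end{lem}

\begin{proof}
For (i), let $A^\dagger$ be a right inverse of $A$ and set
\[
\Theta(x)=x-x_0+A^\dagger\big(K\omega(x)-A(x-x_0)\big).
\]

For (ii), let $G_1$ be a mollification of $G(x_0,\theta,p,0)$ in $(\theta,p)$. By (G2) and (G3), we can arrange that the two functions differ by at most $\eta(1+|p|)/4$. Moreover, $|G_1|+|D_\theta G_1|\le C(1+|p|)$ and $|D_pG_1|\le C$. The functions $G(x_0,\cdot,p,0)/(1+|p|)$, with $p\in\R^n$, are uniformly bounded and equicontinuous on $\T^d$. Hence there is $T$ for which the error in \eqref{average} at $x_0$ is at most $\eta(1+|p|)/4$ for all $\theta,p$. The function
\[
\chi(\theta,p)=-\int_0^T\Big(1-\frac tT\Big)G_1(\theta+t\omega(x_0),p)\,dt
\]
has the stated bounds, and integration by parts gives
\[
\omega(x_0)\cdot D_\theta\chi=G_1(\theta,p)-\frac1T\int_0^TG_1(\theta+t\omega(x_0),p)\,dt.
\]
So \eqref{chi} holds at $x_0$ with $3\eta/4$ in place of $\eta$. It extends to nearby points by (G2) and the continuity of $\omega$.
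\end{proof}

The following continuity property along a resonance is needed only at the boundary. It presupposes Theorem \ref{T:cell} and is not used in the proof of that theorem.

\begin{lem}\label{L:along}
Let $L>0$. If $x,x'\in\ol\Omega$ tend to $x_0$ with $K\omega(x)=K\omega(x')$, then $\ol G(x,U)-\ol G(x',U)\to0$, uniformly for $U\in\Lip_0$ with $\Lip(U)\le L$.
\end{lem}

\begin{proof}
Let the rows of $N_0$ form a basis of $\{l\in\Z^{r(x_0)}\mid l\cdot K\omega(x)=0\}$. The time average of $F(\phi+tK\omega(x),p)$ has the form $F'(N_0\phi,p)$. The pair $(A',F')$, with $A'=N_0A$, is a cell which depends on $x$ only through $K\omega(x)$. It therefore suffices to show that $\ol G(x,U)-\ol{F'}(U)\to0$ uniformly.

The rows of $N_0K$ belong to $\Lambda(x)$, so $N_0K=NK_x$ for an integer matrix $N$ of full row rank. Put $B=D\Theta(x)$. Then $NA_x=N_0KD\omega(x)=A'B$. Let $w'$ solve \eqref{cell} for the cell $(A',F')$ and $f=U$. The function $w(\xi,\phi)=w'(B\xi,N\phi)$ solves
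\[
w-\delta^{-2}A_x\xi\cdot D_\phi w+\widetilde F(\phi,D_\xi w)=U\circ B,\qquad\widetilde F(\phi,p):=F'(N\phi,B^{-T}p).
\]

Fix $\eta\in(0,\nu/4)$ and average \eqref{chi} along $\theta+t\omega(x)$. Since $B\to I$, we get $|F_x-\widetilde F|\le2\eta(1+|p|)$ for $x$ near $x_0$. As $\nu|p|\le F_x+M$, it follows that
\[
\kappa_-F_x-C\eta\le\widetilde F\le\kappa_+F_x+C\eta,\qquad\kappa_\pm:=1\pm2\eta/\nu.
\]
Here and below, $C$ depends only on $G$ and $L$. Insert these bounds in the equation for $w$, divide by $\kappa_\pm$, and use $|w-U\circ B|\le C_0$. We find that $w+C\eta$ is a supersolution and $w-C\eta$ a subsolution of the cell problem for $(A_x,F_x)$ and $f=U\circ B$, with parameters $\delta\sqrt{\kappa_+}$ and $\delta\sqrt{\kappa_-}$, respectively. Comparing and letting $\delta\to0$, we obtain $|\ol G(x,U\circ B)-\ol{F'}(U)|\le C\eta$. Finally, Lemma \ref{L:mono} gives $|\ol G(x,U\circ B)-\ol G(x,U)|\le m(L|B-I|)$.
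\end{proof}

\section{Proof of the main theorem}\label{S:proof}

In this section we take for granted Theorem \ref{T:cell} and the proposition below. For a uniformly bounded sequence of functions $u_j(x,\theta)$, the \emph{upper limit} is the function
\[
u(x)=\lim_{\rho\to0+}\sup\{u_j(x',\theta)\mid|x'-x|<\rho,\ \theta\in\T^d,\ j>1/\rho\}.
\]
The \emph{lower limit} is defined with $\inf$ in place of $\sup$.

\begin{prop}\label{P:visc}
Assume \emph{(H1), (H2)} and \emph{(G1)--(G4)}, and allow $\lambda\ge0$. Let $x_0\in\ol\Omega$ be a point whose cell is convergent. Let $\ep_j\to0+$, and let $u_j$ be uniformly bounded on $\ol\Omega\times\T^d$.
\begin{itemize}
\item[(i)] Suppose that $u_j$ is a subsolution of \emph{(HJ$^{\ep_j}$)}, that $u$ is the upper limit, and that $x_0\in\Omega$. Then $\lambda u(x_0)+\ol G(x_0,U)\le0$ for all $U\in T^+u(x_0)$.
\item[(ii)] Suppose that $u_j$ is a supersolution of \emph{(HJ$^{\ep_j}$)}, that $u$ is the lower limit, and that $x_0\in\Omega$. Then $\lambda u(x_0)+\ol G(x_0,U)\ge0$ for all $U\in T^-u(x_0)$. The same holds for $x_0\in\pl\Omega$ if $u_j$ is a supersolution of \emph{(HJ$^{\ep_j}$)} and \emph{(BC$^{\ep_j}$)} and $u(x_0)<g_0(x_0)$.
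\end{itemize}
\end{prop}

We first prove comparison for (HJ).

\begin{lem}\label{L:comp}
If $u$ is a subsolution and $v$ a supersolution of \emph{(HJ)}, then $u$ is Lipschitz continuous and $u\le v$ on $\ol\Omega$.
\end{lem}

\begin{proof}
By Lemma \ref{L:mono} (ii), we have $\nu|Du|\le M+\lambda\max|u|$ in $\Omega$. Since $\Omega$ is of class $C^1$, $u$ is Lipschitz, say with constant $L$.

Suppose that $u-v$ has a positive maximum at $x_0\in\ol\Omega$. If $x_0\in\pl\Omega$, use (H3) to choose $e\in\ker A_{x_0}$ pointing strictly into $\Omega$. Otherwise take $e=0$. With $\Theta$ from Lemma \ref{L:local}, set $\tau_t(x)=\Theta^{-1}(\Theta(x)+te)$. If $Q$ is a small compact neighborhood of $x_0$ in $\ol\Omega$ and $t>0$ is small, then $\tau_t(Q)\subset\Omega$. Moreover, $\tau_t$ preserves $K_{x_0}\omega$ and tends to the identity in $C^1$ as $t\to0$.

Let $x_t$ maximize $u(\tau_t(x))-v(x)-|x-x_0|^2$ over $Q$, and put $x_t'=\tau_t(x_t)$. As $t\to0$, we have $x_t\to x_0$ and $v(x_t)\to v(x_0)<u(x_0)$. In particular, for small $t$, we have $v(x_t)<g_0(x_t)$ if $x_t\in\pl\Omega$. Let $U$ be a blow-up of $u$ at $x_t'$. The maximality of $x_t$ gives
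\[
U-c_t|\cdot|\in T^-v(x_t),\qquad c_t:=L|D\tau_t(x_t)-I|+2|x_t-x_0|.
\]
By Lemma \ref{L:mono} (i),
\[
\lambda\big(u(x_t')-v(x_t)\big)\le\ol G(x_t,U)-\ol G(x_t',U)+m(c_t).
\]
The right side tends to $0$ by Lemma \ref{L:along}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $x\in\ol\Omega$, set
\[
v^+(x)=\lim_{\rho\to0+}\sup\{v(x',\theta)\mid v\in\cS_\ep,\ \ep<\rho,\ |x'-x|<\rho,\ \theta\in\T^d\},
\]
and define $v^-$ with $\inf$ in place of $\sup$. Given $x_0$, there is a sequence $u_j\in\cS_{\ep_j}$, with $\ep_j\to0$, whose upper limit $u$ satisfies $u\le v^+$ and $u(x_0)=v^+(x_0)$. Then $T^+v^+(x_0)\subset T^+u(x_0)$, and the same reasoning applies to $v^-$. By Theorem \ref{T:cell} and Proposition \ref{P:visc}, $v^-$ is a supersolution of (HJ), and $v^+$ satisfies the subsolution inequality in $\Omega$. As in Lemma \ref{L:comp}, the restriction of $v^+$ to $\Omega$ is Lipschitz. We now let $u$ denote its continuous extension to $\ol\Omega$, and claim that $u\le g_0$ on $\pl\Omega$.

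Let $v\in\cS_\ep$. We first show, as in \cite[Lemma 6.2]{IK}, that $v^*\le g$ on $\pl\Omega\times\T^d$. Let $X_0$ be a boundary point, and let $\varrho$ be a $C^1$ defining function of $\Omega$, positive in $\Omega$. Maximize $v^*(X)-\alpha|X-X_0|^2-\beta\varrho(x)$, with $\alpha$ large. The drift term vanishes on $\varrho$. Hence, if $\beta$ is large depending on $\alpha$ and $\ep$, the subsolution inequality fails at the maximum point by (G4). This point therefore lies on the boundary, and $v^*\le g$ there. Letting $\alpha\to\infty$ gives $v^*(X_0)\le g(X_0)$.

Let $x_0\in\pl\Omega$ be nonresonant and let $\eta>0$. There is $T$ such that, for $x'$ near $x_0$, every orbit segment $\{\theta+t\omega(x')\mid0\le t\le T\}$ meets the open set $\{g(x_0,\cdot)<g_0(x_0)+\eta\}$. By upper semicontinuity, $v^*(x',\cdot)\le g(x_0,\cdot)+\eta$ if $x'\in\Omega$ is close enough to $x_0$. For $|a|\le\nu$ we have
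\[
-\ep^{-1}\omega\cdot D_\theta v^*-a\cdot D_xv^*\le C,
\]
with $C$ independent of $\ep$ and $v$. Starting from $x\in\Omega$ near $x_0$, move to $x'$ along a polygon in $\Omega$ of length $O(|x-x'|)$. Then wait, for a time at most $\ep T$, until the angle is in the open set above. Lemma \ref{L:traj} gives, after letting $x'\to x_0$,
\[
v^*(x,\theta)\le g_0(x_0)+2\eta+C(|x-x_0|+\ep T).
\]
Hence $u(x_0)\le g_0(x_0)$. By (H2) and (H3), $0$ is a regular value of $k\cdot\omega|_{\pl\Omega}$ for every $k\ne0$. The nonresonant points are thus dense in $\pl\Omega$, and the claim follows by continuity.

So $u$ is a subsolution of (HJ), and $u\le v^-$ by Lemma \ref{L:comp}. The reverse inequality holds in $\Omega$ by definition, and on $\pl\Omega$ by lower semicontinuity. Therefore $u=v^-$ is a solution, and it is unique by Lemma \ref{L:comp}. The identity $v^+=v^-=u$ in $\Omega$ gives (ii).
\end{proof}

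\section{Viscosity properties of the upper and lower limits}\label{S:visc}

\begin{proof}[Proof of Proposition \ref{P:visc}]
Write $K,A,F$ for $K_{x_0},A_{x_0},F_{x_0}$, and take $\Theta(x)$ as a new variable. Since $D\Theta(x_0)=I$, the sets $T^\pm u(x_0)$ do not change. The new nonlinearity is $G(x,\theta,D\Theta(x)^Tp,q)$, which differs from $G(x,\theta,p,q)$ by at most $m(|D\Theta(x)-I|)(1+|p|)$. Thus Lemma \ref{L:local} (ii) remains true, and so does (G3) near $x_0$ after doubling $m$. No other property of $G$ is used below. We may therefore assume that
\[
x_0=0,\qquad K\omega(x)=Ax\quad\text{near }0.
\]

We prove (i). We may assume that $u_j$ is upper semicontinuous. Passing to a subsequence, we may also assume that $u_j(x_j,\theta_j)\to u(0)$ for some points $(x_j,\theta_j)$ with $x_j\to0$. Let $U\in T^+u(0)$, and let $C_0,L$ be given by Lemma \ref{L:basic} for $f=U$. Note that $|\ol F(U)|\le C_0$.

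\emph{Step 1: choice of parameters.} Fix $c>0$ and $\kappa\in(0,1)$, and then $\eta\in(0,1)$ with $7\eta\le|1-\kappa|\nu$. Take $\chi$ from Lemma \ref{L:local}. Choose $\rho>1$ such that $c\langle\xi\rangle>2C_0+1$ for $|\xi|\ge\rho-1$, and set $C_1=\rho\Lip(U)+2C_0+2$. By the definition of $T^+u(0)$, we can fix $s>0$ so small that $s\ol B_\rho\subset\Omega$, that \eqref{chi} holds on $s\ol B_\rho$, and that
\[
\lambda sC_1\le\eta,\qquad\frac{u(s\xi)-u(0)}s\le U(\xi)+\eta\quad\text{for }\xi\in\ol B_\rho.
\]
From now on only $j$ varies, and $o(1)$ and $O(\cdot)$ refer to $j\to\infty$.

The function $\hat u_j(\xi,\theta)=(u_j(s\xi,\theta)-u(0))/s$ satisfies $\hat u_j\le U+\eta+o(1)$ on $\ol B_\rho\times\T^d$, and
\begin{equation}\label{scaled}
\lambda u(0)+\lambda s\hat u_j-\frac s{\ep_j}\,\omega(s\xi)\cdot D_\theta\hat u_j+G(s\xi,\theta,D_\xi\hat u_j,sD_\theta\hat u_j)\le0.
\end{equation}
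Put $\delta=\sqrt{\kappa\ep_j}/s$ and $w_j=R_\delta U$. Then
\[
\frac s{\ep_j}K\omega(s\xi)=\kappa\delta^{-2}A\xi,
\]
and $w_j\to RU$ locally uniformly because the cell is convergent.

\emph{Step 2: doubling the variables.} Let $\zeta(\phi)=\sum_i\sin^2(\pi\phi_i)$. On $\ol B_\rho\times\T^d\times\ol B_\rho\times\T^r$, consider
\begin{align*}
\Phi={}&\hat u_j(\xi,\theta)-w_j(\xi',\phi)-c\langle\xi\rangle-\frac{|\xi-\xi'|^2}{2\delta^{3/2}}-\delta^{1/2}\zeta(K\theta-\phi)\\
&-\frac{\ep_j}s\,\chi\Big(\theta,\frac{\xi-\xi'}{\delta^{3/2}}\Big).
\end{align*}
Since $\ep_j=O(\delta^2)$, the last term is $O(\delta^{1/2})$ uniformly. Evaluating at $(x_j/s,\theta_j,x_j/s,K\theta_j)$, we see that $\max\Phi\ge\ol F(U)-o(1)$.

Let $(\xi,\theta,\xi',\phi)$, which depends on $j$, be a maximum point. Then $\xi-\xi'\to0$, and
\begin{equation}\label{atmax}
\ol F(U)+c\langle\xi\rangle-o(1)\le\hat u_j(\xi,\theta)-w_j(\xi',\phi)\le U(\xi')-w_j(\xi',\phi)+\eta+o(1).
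\end{equation}
For large $j$, it follows that $\xi,\xi'\in B_\rho$ and $|\hat u_j(\xi,\theta)|\le C_1$. Comparing with the point where $\phi$ is replaced by $K\theta$, and using Lemma \ref{L:basic} (iii), we get $\delta^{1/2}\zeta(K\theta-\phi)\le L\delta$. Thus $K\theta-\phi\to0$ in $\T^r$.

Set
\[
p=\frac{\xi-\xi'}{\delta^{3/2}},\qquad q=\delta^{1/2}D\zeta(K\theta-\phi)=o(\delta^{1/2}),\qquad Z=\delta^{-2}A\xi\cdot q.
\]
The test function for $w_j$ obtained from $\Phi$ has gradient $(p',q)$ at $(\xi',\phi)$, where
\[
p'=p+\frac{\ep_j}{s\delta^{3/2}}D_p\chi(\theta,p)=p+O(\delta^{1/2}).
\]
The test function for $\hat u_j$ has, at $(\xi,\theta)$, the gradient
\[
\Big(p'+cD\langle\xi\rangle,\ K^Tq+\frac{\ep_j}sD_\theta\chi(\theta,p)\Big),
\]
whose second component is $o(1)(1+|p|)$.

\emph{Step 3: the two inequalities.} With this gradient, the drift term in \eqref{scaled} equals $-\kappa Z-\omega(s\xi)\cdot D_\theta\chi(\theta,p)$. By (G3) and \eqref{chi}, for large $j$,
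\begin{equation}\label{ineq1}
-\kappa Z+F(K\theta,p)\le-\lambda u(0)+m(c)+3\eta(1+|p|).
\end{equation}
The equation for $w_j$ and \eqref{atmax} give
\[
-\delta^{-2}A\xi'\cdot q+F(\phi,p')\ge U(\xi')-w_j(\xi',\phi)\ge\ol F(U)-\eta-o(1).
\]
We have $\delta^{-2}|A(\xi-\xi')\cdot q|=\delta^{-1/2}|Ap\cdot q|\le o(1)|p|$. Also, \eqref{cellF} gives $|F(\phi,p')-F(K\theta,p)|\le o(1)(1+|p|)$. Hence, for large $j$,
\begin{equation}\label{ineq2}
-Z+F(K\theta,p)\ge\ol F(U)-2\eta(1+|p|).
\end{equation}
We have no bound on $Z$ or $p$. However, subtracting $\kappa$ times \eqref{ineq2} from \eqref{ineq1} eliminates $Z$ and gives
\[
(1-\kappa)(\nu|p|-M)\le-\lambda u(0)-\kappa\ol F(U)+m(c)+5\eta(1+|p|).
\]
By the choice of $\eta$, the terms in $|p|$ can be dropped, and
\[
\lambda u(0)+\kappa\ol F(U)\le m(c)+(1-\kappa)(M+\nu).
\]
Letting $c\to0$ and $\kappa\to1$ proves (i).

\emph{Step 4: proof of} (ii). Take $u_j$ lower semicontinuous and $\kappa\in(1,2)$. Choose the other parameters as before, now with $(u(s\xi)-u(0))/s\ge U(\xi)-\eta$. Restrict $\xi$ to $\ol B_\rho\cap s^{-1}\ol\Omega$, and minimize
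\begin{align*}
&\hat u_j(\xi,\theta)-w_j(\xi',\phi)+c\langle\xi\rangle+\frac{|\xi-\xi'|^2}{2\delta^{3/2}}+\delta^{1/2}\zeta(K\theta-\phi)\\
&\qquad-\frac{\ep_j}s\,\chi\Big(\theta,\frac{\xi'-\xi}{\delta^{3/2}}\Big).
\end{align*}
At a minimum point we again have $\xi,\xi'\in B_\rho$ and $|\hat u_j|\le C_1$. If $0\in\pl\Omega$, we replace the requirement $s\ol B_\rho\subset\Omega$ by the requirement that $u(0)+sC_1<g_0$ on $\pl\Omega\cap s\ol B_\rho$. The supersolution inequality then holds at the minimum point, even if this point is on the boundary. With the signs of $p$ and $q$ reversed, the computation of Step 3 gives
\begin{align*}
-\kappa Z+F(K\theta,p)&\ge-\lambda u(0)-m(c)-3\eta(1+|p|),\\
-Z+F(K\theta,p)&\le\ol F(U)+2\eta(1+|p|).
\end{align*}
Consequently,
\[
(\kappa-1)(\nu|p|-M)\le\lambda u(0)+\kappa\ol F(U)+m(c)+7\eta(1+|p|),
\]
and we conclude as before.
\end{proof}

\section{Convergence of the cell problem}\label{S:conv}

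We prove Theorem \ref{T:cell} by induction on the rank, for all $n$ at once. In rank $0$, problem \eqref{cell} does not depend on $\delta$. So let $r\ge1$, and assume throughout this section that all cells of rank less than $r$ are convergent.

We first consider a cell with $n=r$ and $A=I$, and write $y$ for $\xi$:
\[
\cL_\delta w=-\delta^{-2}y\cdot D_\phi w+F(\phi,D_yw).
\]
For $s>0$, set $w^{[s]}(y,\phi)=w(sy,\phi)/s$. If $w$ is $(L,\delta)$-regular, then $w^{[s]}$ is $(L,\delta/s)$-regular. Moreover,
\begin{equation}\label{dilation}
\cL_\delta w\le E\ \text{ in }O\times\T^r\quad\Longrightarrow\quad\cL_{\delta/s}w^{[s]}\le E\ \text{ in }s^{-1}O\times\T^r,
\end{equation}
and likewise for supersolutions.

Fix $L>0$ and numbers $E_1<E_2$. For an open set $O\subset\R^r$, let $\cA^-(O)$ be the set of functions on $\R^r$ which are locally uniform limits of sequences $u_j$ with the following properties:
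\begin{itemize}
\item $u_j$ is $(L,\delta_j)$-regular on $\R^r\times\T^r$, where $\delta_j\to0+$;
\item for every open $O'\Subset O$, we have $\cL_{\delta_j}u_j\le E_1$ in $O'\times\T^r$ for large $j$.
\end{itemize}
Define $\cA^+(O)$ in the same way, with the inequality $\cL_{\delta_j}u_j\ge E_2$. The sequences $\delta_j$ attached to different functions need not be related.

\begin{prop}\label{P:touch}
If $u\in\cA^-(O)$ and $v\in\cA^+(O)$, then $u-v$ has no local maximum in $O$.
\end{prop}

\begin{proof}
Fix $c>0$ with $m(c)<E_2-E_1$.

\emph{Step 1: away from the origin.} Let $h$ be Lipschitz with $\Lip(h)\le c$. We show that $u-v+h$ has no local maximum at a point $y_0\in O\setminus\{0\}$.

On a ball around $y_0$, the equation $\cL_\delta w=E$ has the form \eqref{HJe} with $\lambda=0$, $\ep=\delta^2$, $\omega(y)=y$, and $G=F-E$. Since $y_0\ne0$, the lattice $\Lambda(y_0)$ has rank less than $r$. The cell $(K_{y_0},F_{y_0})$ obtained by averaging $F$ at $y_0$ is therefore convergent, and Proposition \ref{P:visc} applies. Suppose that $y_0$ is a local maximum point, and let $U$ be a blow-up of $u$ at $y_0$. Then $U-c|\cdot|\in T^-v(y_0)$. With Lemma \ref{L:mono} we get
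\[
E_2\le\ol{F_{y_0}}(U-c|\cdot|)\le\ol{F_{y_0}}(U)+m(c)\le E_1+m(c),
\]
a contradiction.

Taking $h(y)=c\min\{|y|,\rho-|y|\}$, we deduce that for any $\tilde u\in\cA^-(B_\rho)$ and $\tilde v\in\cA^+(B_\rho)$,
\begin{equation}\label{gain}
\tilde u\le\tilde v\ \text{ on }\{0\}\cup\pl B_\rho\quad\Longrightarrow\quad\tilde u\le\tilde v-c|y|\ \text{ on }\ol B_{\rho/2}.
\end{equation}

\emph{Step 2: blow-up.} It remains to exclude a local maximum of $u-v$ at $0\in O$. Suppose that there is one. Let $U$ and $V$ be blow-ups of $u$ and $v$ at $0$ along the same sequence $s_i$. Then
\[
U\le V\ \text{ on }\R^r,\qquad U(0)=V(0)=0.
\]
If $u_j$ is the sequence defining $u$ and $j(i)$ grows fast enough, then $\delta_{j(i)}/s_i\to0$ and $(u_{j(i)}-u(0))^{[s_i]}\to U$ locally uniformly. By \eqref{dilation}, $U\in\cA^-(\R^r)$. Similarly, $V\in\cA^+(\R^r)$. Both classes are invariant under dilations.

\emph{Step 3: sliding.} Suppose that $U^{[s]}\le V$ for some $s>0$. Letting $\rho\to\infty$ in \eqref{gain} gives $U^{[s]}\le V-c|y|$ on $\R^r$. Since
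\[
|U^{[s']}(y)-U^{[s]}(y)|\le2L\,|1-s/s'|\,|y|,
\]
we have $U^{[s']}\le V$ whenever $|1-s/s'|\le c/2L$. Starting from $s=1$, we reach every $s>0$ in finitely many such steps. Dilating both sides, we conclude that $U^{[s]}\le V^{[t]}-c|y|$ for all $s,t>0$. The functions
\[
\ol U=\sup_{s>0}U^{[s]},\qquad\underline V=\inf_{t>0}V^{[t]}
\]
are Lipschitz and positively homogeneous of degree one, and
\begin{equation}\label{order}
U\le\ol U,\qquad\ol U+c|y|\le\underline V,\qquad\underline V\le V.
\end{equation}

\emph{Step 4: descent through the scales.} There is $\delta_0>0$ with the following property. Let $\delta\le\delta_0$, and let $w$ be $(L,\delta)$-regular with
\[
\cL_\delta w\ge E_2\ \text{ in }B_1\times\T^r,\qquad w(0,0)=0,\qquad w\ge\ol U\ \text{ on }\pl B_1\times\T^r.
\]
Then
\begin{equation}\label{onestep}
w(y,\phi)\ge\ol U(y)+\frac c2|y|\qquad\text{for }\ \frac14\le|y|\le\frac12.
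\end{equation}
Otherwise, a sequence of counterexamples with $\delta\to0$ has a subsequence converging to some $\tilde v\in\cA^+(B_1)$, with $\tilde v\ge\ol U$ on $\{0\}\cup\pl B_1$. Applying \eqref{gain} to each $U^{[s]}$ gives $\tilde v\ge\ol U+c|y|$ on $\ol B_{1/2}$. This contradicts the failure of \eqref{onestep} along the sequence.

From now on, $(u_j,\delta_j)$ and $(v_j,\delta_j')$ denote sequences defining $U$ and $V$. We normalize them by $u_j(0,0)=v_j(0,0)=0$. By \eqref{order}, for large $j$ the function $v_j$ satisfies the hypotheses of \eqref{onestep}. Since $\ol U$ is homogeneous, \eqref{onestep} implies that $w^{[1/2]}\ge\ol U$ on $\pl B_1\times\T^r$. By \eqref{dilation}, we can thus apply \eqref{onestep} successively to $v_j^{[t]}$ for $t=1,\frac12,\frac14,\dots$, as long as $\delta_j'/t\le\delta_0$. This gives
\begin{equation}\label{down1}
v_j(y,\phi)\ge\ol U(y)+\frac c2|y|\qquad\text{for }\ \frac{\delta_j'}{\delta_0}\le|y|\le\frac12.
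\end{equation}
Exchanging the roles of sub- and supersolutions, and reducing $\delta_0$ if necessary, we obtain in the same way
\begin{equation}\label{down2}
u_j(y,\phi)\le\underline V(y)-\frac c2|y|\qquad\text{for }\ \frac{\delta_j}{\delta_0}\le|y|\le\frac12.
\end{equation}

\emph{Step 5: matching the parameters.} Fix $j$ so large that \eqref{down1} and \eqref{down2} hold, that $\delta_j,\delta_j'\le\delta_0/2$, and that $|u_j-U|$ and $|v_j-V|$ are less than $c/4$ on $\ol B_1\times\T^r$.

Suppose that $t:=\delta_j'/\delta_j\le1$. By \eqref{dilation},
\[
\cL_{\delta_j}u_j\le E_1,\qquad\cL_{\delta_j}v_j^{[t]}\ge E_2\qquad\text{in }B_1\times\T^r,
\]
now with the same operator. We have $\delta_j'/\delta_0\le t/2\le1/2$, so \eqref{down1} gives
\[
v_j^{[t]}\ge\ol U+\frac c4\ge U+\frac c4>u_j\qquad\text{on }\pl B_{1/2}\times\T^r.
\]
On the other hand, $u_j-v_j^{[t]}$ vanishes at $(0,0)$. Its maximum over $\ol B_{1/2}\times\T^r$ is therefore attained only at interior points. The standard doubling of variables, for the fixed parameter $\delta_j$, gives $E_2\le E_1$. This is a contradiction.

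If $\delta_j<\delta_j'$, the same argument applies to $u_j^{[\delta_j/\delta_j']}$ and $v_j$, by \eqref{down2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cell}]
Let $(A,F)$ be any cell of rank $r$. After a linear change of variables, $\xi=(y,z)\in\R^r\times\R^{n-r}$ and $A\xi=y$. Let $f$ be Lipschitz, and suppose that $w_j=R_{\delta_j}f\to w$ and $w_j'=R_{\delta_j'}f\to w'$ locally uniformly, where $\delta_j,\delta_j'\to0$. By Lemma \ref{L:basic} and symmetry, it is enough to prove $w\le w'$.

Suppose not. Subtract $c\langle\xi\rangle+m(c)$ from $w_j$ and $w$, with $c>0$ small. Then $w_j$ is a subsolution of \eqref{cell}, the difference $w-w'$ tends to $-\infty$ at infinity, and $\max(w-w')>0$. For some $L$, the functions $w_j$ and $w_j'$ are $(L,\delta_j)$- and $(L,\delta_j')$-regular, respectively.

Let $(\hat y,\hat z,\hat z')$ maximize $w(y,z)-w'(y,z')-\frac\alpha2|z-z'|^2$. Then $|\hat z-\hat z'|\le2L/\alpha$ and $w(\hat y,\hat z)-w'(\hat y,\hat z')\ge\max(w-w')$. We can therefore fix a large $\alpha$ and numbers $E_1,E_2$ such that
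\[
(f-w)(\hat y,\hat z)<E_1<E_2<(f-w')(\hat y,\hat z').
\]
Put $p=\alpha(\hat z-\hat z')$. Expanding the square shows that
\[
\big[w(y,z)-p\cdot z-\alpha|z-\hat z|^2\big]-\big[w'(y,z')-p\cdot z'+\alpha|z'-\hat z'|^2\big]
\]
also attains its maximum at $(\hat y,\hat z,\hat z')$. Define
\begin{align*}
u_j(y,\phi)&=\max_z\big\{w_j(y,z,\phi)-p\cdot z-2\alpha|z-\hat z|^2\big\},\\
v_j(y,\phi)&=\min_z\big\{w_j'(y,z,\phi)-p\cdot z+2\alpha|z-\hat z'|^2\big\}.
\end{align*}
These functions are as regular as $w_j$ and $w_j'$. They converge locally uniformly to the functions $u$ and $v$ defined in the same way from $w$ and $w'$, and $u-v$ has a maximum at $\hat y$.

The point $\hat z$ is the only maximizer in the definition of $u(\hat y)$. Hence the maximizers $z$ for $u_j(y,\phi)$ tend to $\hat z$, uniformly in $\phi$, as $j\to\infty$ and $y\to\hat y$. If $u_j-\varphi$ has a local maximum at $(y,\phi)$ and $z$ is such a maximizer, the subsolution property of $w_j$ gives
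\[
-\delta_j^{-2}y\cdot D_\phi\varphi+F(\phi,(D_y\varphi,p))\le f(y,z)-w_j(y,z,\phi)+m(4\alpha|z-\hat z|).
\]
The right side is less than $E_1$ if $j$ is large and $y$ lies in a small ball $O$ around $\hat y$. Thus $u\in\cA^-(O)$ for the cell $(I,F(\phi,(\cdot,p)))$ on $\R^r$. Similarly, $v\in\cA^+(O)$ if $O$ is small. This contradicts Proposition \ref{P:touch} and completes the induction.
\end{proof}

\section{Second-order equations}\label{S:noise}

\begin{proof}[Proof of Theorem \ref{T:noise}]
Bounded solutions exist by Perron's method. Testing with $\pm c\langle x\rangle$ and letting $c\to0$ shows that they are bounded by $\sup|f_{\alpha\beta}|/\lambda$. The structure condition \cite[(3.14)]{CIL} holds for $\cG_0$ uniformly in $\theta$, and so does Lipschitz continuity in $(p,Y)$. Both are preserved by integration in $\theta$, so comparison holds for bounded sub- and supersolutions of \eqref{avg2}. It therefore suffices to show that the upper limit $u$ along a sequence $\ep_j\to0$ is a subsolution of \eqref{avg2}. The argument for the lower limit is symmetric.

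Let $\varphi$ be smooth, and let $u-\varphi$ have a strict maximum at $x_0$ over a closed ball $Q$ centered at $x_0$. Given $\eta>0$, choose a trigonometric polynomial $\Pi(\theta)$ within $\eta$ of $\cG_0(x_0,\theta,D\varphi(x_0),D^2\varphi(x_0))$. For each nonzero frequency $k$ of $\Pi$, use (N2) and shrink $Q$ to find $l_k$ such that $(e\cdot D)^{l_k}(k\cdot\omega)\ne0$ on $Q$. Let $h_1,\dots,h_N$ be all the functions $(e\cdot D)^l(k\cdot\omega)$ with $l<l_k$. If $k\cdot\omega(x)=0$ for such a $k$ and some $x\in Q$, then
\begin{equation}\label{nonchar}
h_i(x)=0\quad\text{and}\quad e(x)\cdot Dh_i(x)\ne0\qquad\text{for some }i.
\end{equation}

For $t>0$, let $x_t$ maximize $u-\varphi+t\sum_i|h_i|$ over $Q$. Then $x_t\to x_0$ and $u(x_t)\to u(x_0)$ as $t\to0$. With $\sgn0=0$, set
\[
\varphi_t=\varphi-t\sum_i\sgn(h_i(x_t))\,h_i+|x-x_t|^4.
\]
For small $t$, the function $u-\varphi_t$ has a strict local maximum at $x_t$. If $h_i(x_t)=0$, so does $u-\varphi_t+ah_i^2$ for every $a>0$, because $ah_i^2\le t|h_i|$ near $x_t$. The drift term vanishes on $\varphi_t-ah_i^2$. Testing with this function and using (N1), we get $2a|e\cdot Dh_i(x_t)|^2\le C$, with $C$ independent of $a$. Hence \eqref{nonchar} fails at $x_t$.

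It follows that $k\cdot\omega(x_t)\ne0$ for all nonzero frequencies $k$ of $\Pi$. So there is a trigonometric polynomial $\chi$ with $\omega(x_t)\cdot D\chi=\Pi-\int\Pi$. Testing with $\varphi_t(x)+\ep_j\chi(\theta)$ and passing to the limit, we find $\theta_t$ such that
\[
\lambda u(x_t)+\int_{\T^d}\Pi\,d\theta-\Pi(\theta_t)+\cG_0(x_t,\theta_t,D\varphi_t(x_t),D^2\varphi_t(x_t))\le0.
\]
Letting $t\to0$ and then $\eta\to0$ gives the subsolution inequality at $x_0$.
\end{proof}

\appendix
\section{Two examples}

We take $n=d=1$, $\lambda=1$, and $\Omega=(-1,1)$. By the definition of $\cS_\ep$, a $C^1$ subsolution on $\ol\Omega\times\T$ which is at most $g$ on the boundary lies below every element of $\cS_\ep$. The corresponding statement holds for supersolutions.

\begin{exam}[A corner forbidden by classical averaging]\label{E:corner}
Let $\omega(x)=x$. Choose $\psi\in C_c^\infty(-1,1)$ with $\psi(0)\ne0$, so small in $C^2$ that
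\[
S(p,\theta)=\tfrac12p^2+\psi(p)\sin2\pi(\theta-p)
\]
satisfies $S_{pp}>0$. Put
\[
F(\theta,p)=-S_pS_\theta+\max\{|p|-1,0\},\qquad G=F(\theta,p)+|x|,\qquad g=-1.
\]
All the hypotheses of Theorem \ref{T:main} hold. Let $W(y,\theta)=\min_{|p|\le1}\{S(p,\theta)+py\}$. The minimizer $p$ is unique, so $W$ is of class $C^1$, with $W_y=p$ and $W_\theta=S_\theta$. Either $y=-S_p$, or $|p|=1$ and $S_\theta=0$. In both cases
\[
-yW_\theta+F(\theta,W_y)=0.
\]
Since $W+|y|$ is bounded, the functions $\sqrt\ep\,W(x/\sqrt\ep,\theta)\pm C\sqrt\ep$ are barriers for large $C$. The limit is therefore $u(x)=-|x|$.

On the other hand, $G_0(0,p)=2\pi^2\psi(p)^2$ for $|p|\le1$. Thus $u(0)+G_0(0,0)>0$, although $u$ has a maximum at $0$. So $u$ is not a subsolution of \eqref{classical}.

This is impossible when $G$ is convex in $p$. Indeed, the limit in Theorem \ref{T:main} is Lipschitz and satisfies \eqref{classical} at every nonresonant point of differentiability, hence almost everywhere. For convex $G_0$, this makes it a viscosity subsolution.
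\end{exam}

\begin{exam}[No convergence without (H2)]\label{E:flat}
Let $G=|p-\cos2\pi\theta|$ and $g=0$. We construct a smooth, strictly increasing $\omega$, with $0$ as its only resonant point, for which $u^\ep\in\cS_\ep$ does not converge.

Let $\psi\ge0$ be smooth and $1$-periodic, vanishing near $0$, with $\psi(1/2)>0$ and $|\psi|+|\psi'|\le1$. Put $N(t)=t\psi(\log t)$ for $t\ge1$ and $N(t)=0$ for $t\le1$. Then $N$ is smooth and $\Lip(N)\le1$. Let $\omega$ be the odd function defined by
\[
\omega(e^{-t})=\exp\Big(-t-\int_0^tN(s)\,ds\Big).
\]
The integral grows quadratically in $t$, so $\omega$ is smooth and vanishes to infinite order at $0$. For $\rho>0$ we take $\ep=\rho\,\omega(\rho)$ and set $b(y)=\omega(\rho y)/\omega(\rho)$. Then
\begin{equation}\label{logder}
\frac{y\,b'(y)}{b(y)}=1+N\Big(\log\frac1\rho-\log y\Big)\qquad\text{for }y>0.
\end{equation}

First let $\rho=\exp(-e^j)$, with $j$ a large integer. By \eqref{logder}, $b(y)=y$ on $[1,3]$, and $0<b'\le b\le b^2$ on $[1,\infty)$. Choose $h\in C_c^1(-3,3)$ with $h(y)=y$ on $[-2,2]$. Choose a $C^1$ function $\beta\ge0$ which vanishes on $[-1,1]$ and equals $1+\max|h'|$ for $|y|\ge2$. Set
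\[
W(y,\theta)=h(y)\cos2\pi\theta+\frac{\beta(y)}{4\pi b(y)}\sin4\pi\theta.
\]
The functions $W$, $W_y$ and $bW_\theta$ are bounded and Lipschitz in $\theta$, uniformly in $y$ and $j$. At $\theta\in\{0,\frac12\}$ we have
\[
bW_\theta+\sgn(\cos2\pi\theta)\,W_y=\beta+h'\ge1.
\]
The left side is thus at least $1/2$ in a fixed neighborhood of $\{0,\frac12\}$. Outside this neighborhood, $|\cos2\pi\theta|$ stays away from $1$. Hence there are $\eta>0$ and $c_1\in(0,1)$, independent of $j$, such that
\[
-\eta bW_\theta+|\eta W_y-\cos2\pi\theta|\le c_1.
\]
The barrier $\eta\rho W(x/\rho,\theta)-c_1-C\rho$ shows that $\liminf u^\ep(0,\theta)\ge-c_1>-1$ along this sequence.

Next let $\rho=\exp(-e^{j+1/2})$. By \eqref{logder}, as $j\to\infty$ we have $b(y)\to0$ for $|y|<1$ and $|b(y)|\to\infty$ for $|y|>1$. For every $a\in[-1,1]$, the function $w=(u^\ep)^*$ satisfies
\[
w-\ep^{-1}\omega\,w_\theta-a\,w_x\le-a\cos2\pi\theta.
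\]
Fix $\tau>0$, and let $x$ move back and forth at unit speed between $\pm(1+\tau)\rho$. At each end, pause until the angle is such that the next passage through $x=0$ takes place at $\theta=0$ when $a=1$, and at $\theta=\frac12$ when $a=-1$. A pause lasts at most $\rho/b(1+\tau)=o(\rho)$. During a passage through $[-\rho,\rho]$, the angle varies by at most $2\int_0^1b=o(1)$. So each leg lasts $(2+2\tau+o(1))\rho$, and the integral of $-a\cos2\pi\theta$ over it is at most $-(2-2\tau-o(1))\rho$. Lemma \ref{L:traj} gives
\[
\limsup u^\ep(0,\theta)\le-\frac{1-\tau}{1+\tau}
\]
along the second sequence. Since $\tau$ is arbitrary, this upper limit is at most $-1$. Therefore $u^\ep(0,\theta)$ has no limit as $\ep\to0+$, for any $\theta$.
\end{exam}

\end{document}
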